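# Sharp asymptotics for repeated, distinct and missing clades in the critical beta-splitting tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aldous and Janson asked for the size of the largest repeated clade, the number of distinct clade shapes, and the size of the smallest missing shape in the critical beta-splitting tree. Brandenberger, Chin and Mossel determined the first two up to constant factors and the third to first order. We show that the largest repeated clade has bounded fluctuations and follows a discretized Gumbel law. We find the leading constant and the second term for the number of distinct shapes. We show that the size of the smallest missing shape is concentrated on two explicit integers. These results hold for both ordered and unordered shapes. The main tool is an asymptotic formula for the probability that two independent trees have the same shape.

## 1. Introduction

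Let $h_k=1+\frac12+\dots+\frac1k$. The critical beta-splitting tree $T_n$ of Aldous [1] is the random binary tree with $n$ leaves in which each vertex of size $k\ge2$ splits, independently, into a left child of size $i$ and a right child of size $k-i$ with probability
$$q_k(i)=\frac{k}{2h_{k-1}\,i(k-i)}.$$
Here size means number of descendant leaves. A *clade* is the subtree rooted at an internal vertex. Its *shape* is its isomorphism class, as either an ordered or an unordered tree. We treat the two cases together. Define:

* $R_n$, the largest size of a shape that occurs at least twice as a clade of $T_n$;
* $K_n$, the number of distinct shapes of clades of $T_n$;
* $M_n$, the least $k\ge 2$ such that some shape of size $k$ does not occur.

Finding their asymptotics is Open Problem 7 of Aldous and Janson [2].

### Previous results

The best results I know of are due to Brandenberger, Chin and Mossel [6]. With $\alpha=1.637\ldots$, they prove that with high probability:

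* $R_n/\log_2 n$ lies in $[\frac1\alpha-o(1),\frac2\alpha+o(1)]$ in the ordered case, and in $[\frac1\alpha-o(1),\frac{2}{\alpha-1}+o(1)]$ in the unordered case;
* $K_n=\Theta(n\log\log n/\log n)$;
* $M_n=(1+o(1))\log n/\log\log\log n$.

Counts of clades of a given size are studied in [3, 5, 13].

### New results

Logarithms are natural and $\gamma$ is Euler's constant. For a shape $\tau$ of size $|\tau|=k$, let $p(\tau)$ be the probability that $T_k$ has shape $\tau$. Put
$$c_k=\sum_{|\tau|=k}p(\tau)^2,\qquad \mu_k=\frac{6h_{k-1}}{\pi^2k(k-1)},\qquad b=\begin{cases}4&\text{(ordered)},\\ 2&\text{(unordered)}.\end{cases}$$

**Theorem 1 (collision probability).** In each case there is a constant $\lambda>0$ such that
$$c_k\sim b\,k\log k\;e^{-\lambda k}.$$

**Theorem 2 (largest repeated clade).** Let
$$r_n=\frac{2\log n-3\log\log n+3\log\log\log n}{\lambda},\qquad \kappa=\frac{9b\lambda^3}{4\pi^4(1-e^{-\lambda})}.$$
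Then, uniformly over integers $m$,
$$\mathbb P(R_n<m)=\exp\big(-\kappa e^{-\lambda(m-r_n)}\big)+o(1).$$
In particular, $R_n-r_n$ is tight and $R_n/\log n\to2/\lambda$ in probability.

**Theorem 3 (distinct shapes).** Let $H_0=\sum_{k\ge2}\mu_k\log h_{k-1}$, and set
$$H=H_0+\log2\ \ \text{(ordered)},\qquad H=H_0+\frac{3\log2}{\pi^2}\sum_{j\ge1}\frac{c_j}{j^2(2j-1)}\ \ \text{(unordered)}.$$
For every $\varepsilon>0$,
$$\mathbb E\left|K_n-\frac{6H}{\pi^2}\,\frac{n}{\log n}\big(\log\log n+1+\gamma-\log H\big)\right|=O\!\left(\frac{n}{(\log n)^{3/2-\varepsilon}}\right).$$

**Theorem 4 (smallest missing shape).** Put
$$\theta_{n,k}=\frac{6n}{\pi^2(k-1)\,h_1\cdots h_{k-2}}.$$
Let $k_n$ be the least $k\ge2$ with $2^{1-k}\theta_{n,k}\le k$ in the ordered case, and the least $k\ge 2$ with $\theta_{n,k}\le\sqrt{\log k}$ in the unordered case. Then
$$\mathbb P\big(M_n\in\{k_n,k_n+1\}\big)\to1,\qquad k_n=\frac{\log n}{\log\log\log n+\log(b/2)+o(1)}.$$
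In the ordered case, moreover, uniformly in $k\ge2$,
$$\mathbb P(M_n>k)=\exp\big(-2^{k-2}\exp(-2^{1-k}\theta_{n,k})\big)+o(1).$$

The constant $\lambda$ is determined by the recurrence (12) below; I have no closed form for it. The following numerical values are not certified and are not used in the proofs. The series give $H\approx1.324$ (ordered) and $H\approx0.865$ (unordered). Extrapolating the first terms of (12) suggests $\lambda\approx1.29$ and $\lambda\approx0.84$ respectively.

### Methods and credit

The bounds in [6] come from the most and least likely shapes. The true constants for $R_n$ and $K_n$ are instead given by the collision entropy $\lambda$ and the Shannon entropy $H$ per leaf.

Collision probabilities are classically known to govern longest repeats in sequences; for repeats in simply generated trees see [11]. Collision probabilities of other random trees are studied in [8, 10]. Our recurrence has logarithmic weights, and we solve it by a maximum principle (Proposition 6). Theorem 3 uses the cut-point method of Seelbach Benkner and Wagner [12] and Wagner [14].

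Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Preliminaries

Write $s_v$ for the size of an internal vertex $v$. Call $v$ *symmetric* if its two subtrees have the same unordered shape, and let $\operatorname{sym}(\tau)$ count the symmetric vertices. An unordered shape of size $k$ has $2^{k-1-\operatorname{sym}(\tau)}$ orderings. Multiplying split probabilities, as in [6], gives
$$p(\tau)=k\,2^{-d(\tau)}\prod_v\frac1{h_{s_v-1}},\qquad d(\tau)=\begin{cases}k-1&\text{(ordered)},\\ \operatorname{sym}(\tau)&\text{(unordered)}.\end{cases}\tag{1}$$
There are at most $4^k$ shapes of size $k$.

The tree *stopped at $j$* is obtained by splitting only vertices of size greater than $j$. Given the stopped tree, the remaining subtrees are independent critical beta-splitting trees. In particular, given the number $N_n(k)$ of clades of size $k$, their shapes are independent with law $p$.

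**Lemma 5.** For $n\ge1$ and $k,m\ge2$:

(a) $|\mathbb EN_n(k)-n\mu_k|\le6$;

(b) $\sum_{m\le j<2m}\mathbb EN_n(j)\le2nh_{2m}/m$;

(c) $\mathbb E(N_n(k)-n\mu_k)^2\le144n$.

*Proof.* (a) By [3, Theorem 1.1], $\mathbb EN_n(k)/n\to\mu_k$. By [5, Theorem 1.1(i),(ii)], for $n>k$,
$$0\le \frac{\mathbb EN_n(k)}{n}-\mu_k\le\frac{2}{(n-k)\log2}.$$
This gives (a) for $n\ge2k$. For $n<2k$, both $N_n(k)$ and $n\mu_k$ lie in $[0,2]$.

(b) The sizes on the path from the root to a uniform leaf form a Markov chain. It jumps from $j$ to $i<j$ with probability $1/((j-i)h_{j-1})$, and it visits $j$ with probability $j\,\mathbb EN_n(j)/n$. From any $j\in[m,2m)$ it jumps below $m$ with probability at least $1/(2h_{2m})$. So its expected number of visits to $[m,2m)$ is at most $2h_{2m}$.

(c) Let $Y_n=\sum_{v\in T_n}f(s_v)$ for some function $f$, and let $e_n=\mathbb EY_n-an$ for some constant $a$. Apply the law of total variance at the root and iterate. With $I_s$ distributed as $q_s$, this gives
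$$\operatorname{Var}Y_n=\sum_{s=2}^n\mathbb EN_n(s)\operatorname{Var}(e_{I_s}+e_{s-I_s})\le4\sum_{s=2}^n\mathbb EN_n(s)\max_{j<s}e_j^2.\tag{2}$$
Take $f=\mathbf 1_{\{k\}}$ and $a=\mu_k$, and use (a) and $\sum_sN_n(s)=n-1$. ∎

## 3. A quadratic recurrence with logarithmic weights

Write $\ell(t)=\log t+\gamma$.

**Proposition 6.** Let $(z_k)_{k\ge1}$ be positive, with $z_k^{1/k}\to1$. Suppose that
$$\sum_{i=1}^{k-1}z_iz_{k-i}=2A_kz_k,\qquad A_k=\tfrac12\ell(k)^2+O(1).$$
Then $z_k\sim(\log k)/k$.

*Proof.* Put $y_k=kz_k$. Multiplying the recurrence by $k=i+(k-i)$ gives
$$A_ky_k=\sum_{i=1}^{k-1}z_iy_{k-i}.\tag{3}$$
For $u>0$ let
$$F(u)=\sum_k z_ke^{-ku},\qquad G(u)=-F'(u)=\sum_k y_ke^{-ku}.$$
Let $\xi=\xi_u$ have law $\mathbb P(\xi=k)=y_ke^{-ku}/G(u)$. Put $m=m(u)=\mathbb E\xi$ and $X=X_u=\xi/m$. Then $G'=-mG$ and $m'=-\operatorname{Var}\xi$. By (3) and differentiation,
$$F=\mathbb EA_\xi,\qquad G=\operatorname{Cov}(\xi,A_\xi).\tag{4}$$

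We first find the asymptotics of $G$ as $u\downarrow0$, and then pass to the coefficients.

**Step 1: $F$, $G$ and $m$ tend to infinity as $u\downarrow0$.**

Suppose $S=\sum z_k<\infty$. Choose $k_0$ with $2A_k\ge(S+2)^2$ for $k>k_0$. Choose $x>1$ with $\sum_{k\le k_0}z_kx^k\le S+1$. By induction on $N>k_0$,
$$\sum_{k\le N}z_kx^k\le S+1+(S+2)^{-2}\Big(\sum_{k<N}z_kx^k\Big)^2\le S+2.$$
This contradicts $z_k^{1/k}\to1$, so $F\to\infty$. Also $G\ge F$, and $F\le Cm$ by (4).

**Step 2: $\Phi:=G/(m\,\ell(m))$ tends to $1$ as $u\downarrow0$.**

We use three identities. Let $\phi(x)=(x-1)\log x\ge0$. By (4),
$$G=\tfrac12\,\mathbb E\big[(\xi-m)(\ell(\xi)^2-\ell(m)^2)\big]+O(m).$$
This gives the first identity:
$$\Phi=\mathbb E[\phi(X)\,\omega]+o(1),\qquad\omega=1+\frac{\log X}{2\ell(m)}\ge\frac12.\tag{5}$$

Next let $\mathcal L_u(s)=\mathbb Ee^{-sX_u}=G(u+s/m(u))/G(u)$. Integrating $(1/G)'=1/(\Phi\,\ell(m))$ gives the second:
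$$\frac1{\mathcal L_u(s)}=1+\int_0^s\frac{\Phi(u)}{\Phi(v_t)}\cdot\frac{\ell(m(u))}{\ell(m(v_t))}\,dt,\qquad v_t=u+\frac t{m(u)}.\tag{6}$$
The second fraction is at least $1$, since $m$ is decreasing.

The third follows from Taylor's formula at $1$ and $\phi''(x)=x^{-2}+x^{-1}$:
$$\phi(x)=\int_0^\infty\big[e^{-sx}-e^{-s}+s(x-1)e^{-s}\big](s^{-1}+s^{-2})\,ds.$$
The integrand is nonnegative. So any $V>0$ with $\mathbb EV=1$ satisfies
$$\mathbb E\phi(V)=\int_0^\infty(\mathbb Ee^{-sV}-e^{-s})(s^{-1}+s^{-2})\,ds.$$
For a standard exponential variable, $\mathbb E\phi(V)=\Gamma'(2)-\Gamma'(1)=1$. We obtain the following comparison for such $V$.

> (∗) If $\mathbb Ee^{-sV}\ge1/(1+s)$ for all $s>0$, then $\mathbb E\phi(V)\ge1$. The same holds with both inequalities reversed.

*Lower limit.* Suppose $a=\liminf_{u\downarrow0}\Phi(u)<1$. Take $u_j\to0$ with $\Phi(u_j)\to a$; if $a=0$, let $u_j$ minimize $\Phi$ on $[1/j,2]$. At $u=u_j$ we then have $\Phi(u)/\Phi(v_t)\le1+o(1)$, uniformly for bounded $t$.

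By (5), $\mathbb E\phi(X_{u_j})$ is bounded. We have $\phi(x)\to\infty$ as $x\to0$, and $\phi(x)/x\to\infty$ as $x\to\infty$. So along a subsequence, $X_{u_j}$ converges in law to some $V>0$ with $\mathbb EV=1$.

For fixed $s$ and $t\le s$, the ratio
$$\frac{m(v_t)}{m(u_j)}=\frac{\mathbb E[Xe^{-tX}]}{\mathbb Ee^{-tX}}\ge\mathbb E[Xe^{-sX}]$$
stays bounded away from zero. Hence the second fraction in (6) tends to $1$ uniformly for $t\le s$, and $\mathbb Ee^{-sV}\ge1/(1+s)$. Fatou's lemma in (5), together with (∗), gives $a\ge\mathbb E\phi(V)\ge1$. This is a contradiction.

*Upper limit.* Suppose $a=\limsup_{u\downarrow0}\Phi(u)\in(1,\infty]$. Choose $u_j$ as follows.

* If $a=\infty$, let $u_j$ maximize $\Phi$ on $[1/j,2]$.
* If $a<\infty$, take $u_j'\to0$ with $\Phi(u'_j)\to a$, and let $u_j$ maximize $\Phi G$ on $[u_j',2]$. Then $(\Phi G)(u_j)\to\infty$. Also $\Phi(u_j)\ge\Phi(u_j')$, because $G$ is decreasing.

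In both cases $u_j\to0$, $\Phi(u_j)\to a$, and $(\Phi G)'(u_j)\le0$ for large $j$. Moreover $\Phi(u_j)/\Phi(v)\ge c$ for all $v\in[u_j,2]$, and $\Phi(u_j)/\Phi(v_t)\ge1-o(1)$ uniformly for bounded $t$.

We now bound both tails of $X=X_{u_j}$. At $u_j$,
$$0\ge(\log(\Phi G))'=-2m-\frac{m'}m\Big(1+\frac1{\ell(m)}\Big)\ge m(\operatorname{Var}X-2),$$
so $\mathbb EX^2\le3$. By (6), $\mathcal L_{u_j}(s)\le1/(1+cs)$ for $s\le m$. Therefore $\mathbb P(X\le x)\le e\,\mathcal L_{u_j}(1/x)\le Cx$ for $x\ge1/m$. For $x<1/m$ this probability is zero.

Since $\phi(X)\omega\le C(X^{3/2}+X^{-1/4})$, the variables $\phi(X)\omega$ are bounded in $L^{4/3}$. Along a subsequence, $X_{u_j}$ converges in law to some $V>0$ with $\mathbb EV=1$, and (5) gives $a=\mathbb E\phi(V)$. By (6), $\mathbb Ee^{-sV}\le1/(1+s)$. So (∗) gives $a\le1$, a contradiction.

**Step 3: averaged asymptotics.**

Step 2 gives $\log G\sim\ell(m)$, so
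$$\frac{d}{du}\,\frac{1+\log G}{G}=(1/G)'\log G\to1.$$
Integrating from $0$ gives $(\log G)/G\sim u$. Hence $G\sim u^{-1}\log(1/u)$ and $m\sim1/u$. Karamata's Tauberian theorem [9, §XIII.5] now yields
$$\sum_{j\le k}y_j\sim k\log k.\tag{7}$$
Consequently, for every bounded piecewise continuous $f$ on $[0,1]$,
$$\frac1{k\log k}\sum_{i=1}^{k-1}f(i/k)\,y_{k-i}\to\int_0^1f.\tag{8}$$

Take $u=1/k$. Then $\mathbb E\xi=O(k)$, and (7) gives $\mathbb P(\xi\le xk)\le Cx$ for $x\le1$. Thus $\mathbb E\log^2(\xi/k)=O(1)$. Since
$$A_\xi-A_k=\ell(k)\log(\xi/k)+\tfrac12\log^2(\xi/k)+O(1),$$
equation (4) gives $F(1/k)=A_k+O(\log k)$. Also
$$\Big|F(1/k)-\sum_{i<k}z_i\Big|\le\frac1k\sum_{i<k}y_i+\frac{G(1/k)}k=O(\log k).$$
So $A_k-\sum_{i<k}z_i=O(\log k)$. By (3) and (7), there is a constant $C_1$ such that for all $k\ge2$,
$$\Big|\sum_{i<k}z_i(y_{k-i}-y_k)\Big|\le C_1y_k\log k,\qquad\sum_{i<k}y_i\le C_1k\log k.\tag{9}$$

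**Step 4: the pointwise lower bound.**

Fix $\delta\in(0,1)$. Let $k=k(N)$ minimize $y_jj^{-\delta}$ over $j\le N$. By (7), $\liminf_j y_jj^{-\delta}=0$, so $k\to\infty$ as $N\to\infty$. For $i<k$, minimality gives
$$D_i:=y_{k-i}-(1-i/k)y_k\ge0,\qquad z_i\ge\frac{y_k}k\,(i/k)^{\delta-1}.$$
By (9), $\sum_{i<k}z_iD_i\le2C_1y_k\log k$. Hence
$$\frac1k\sum_{i<k}(i/k)^{\delta-1}(y_{k-i}-y_k)\le\frac1k\sum_{i<k}(i/k)^{\delta-1}D_i\le2C_1\log k.$$
Apply (8) to truncations of $x^{\delta-1}$, and use $k^{-1}\sum_{i<k}(i/k)^{\delta-1}\le1/\delta$. This gives
$$y_k\ge(1-2C_1\delta-o(1))\log k.$$
We have $y_N\ge(N/k)^\delta y_k$, and $t^\delta/\log t$ is eventually increasing. So $y_N/\log N\ge y_k/\log k$ for large $N$. Letting $\delta\to0$ gives
$$\liminf_{N\to\infty}y_N/\log N\ge1.\tag{10}$$

**Step 5: the pointwise upper bound.**

Now let $k=k(N)$ maximize $y_j$ over $j\le N$. Again $k\to\infty$. Fix $\varepsilon\in(0,1)$. By (10), $z_i\ge(\log k)/(2i)$ for $\varepsilon k\le i<k$ and large $k$. All differences $y_k-y_{k-i}$ are nonnegative, so (9) gives
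$$\sum_{\varepsilon k\le i<k}\frac{y_k-y_{k-i}}i\le2C_1y_k.$$
By (8),
$$\big(\log(1/\varepsilon)-2C_1-o(1)\big)\,y_k\le\big(\log(1/\varepsilon)+o(1)\big)\log k.$$
Since $y_N/\log N\le y_k/\log k$, letting $\varepsilon\to0$ gives $\limsup y_N/\log N\le1$. ∎

## 4. Proof of Theorem 1

Let $p_k^*=\max_{|\tau|=k}p(\tau)$. Along the way we show that no single shape dominates $c_k$:
$$(p_k^*)^2\le Ce^{-ck}\,c_k.\tag{11}$$

**The recurrence.** Put $w(\tau)=(p(\tau)/|\tau|)^2$ and $Z_k=\sum_{|\tau|=k}w(\tau)=c_k/k^2$. Let $g_k=4h_{k-1}^2$ in the ordered case and $g_k=h_{k-1}^2$ in the unordered case.

Suppose $\tau$ has size $k$ and root subtrees $\tau_1,\tau_2$. By (1), $w(\tau)=w(\tau_1)w(\tau_2)/g_k$, with an extra factor $\frac14$ in the unordered case when $\tau_1=\tau_2$. Therefore $Z_1=1$ and, for $k\ge2$,
$$b\,h_{k-1}^2Z_k=\sum_{i=1}^{k-1}Z_iZ_{k-i}-W_k.\tag{12}$$
Here $W_k=\frac12\sum_{|\sigma|=k/2}w(\sigma)^2$ in the unordered case, and $W_k=0$ in the ordered case. Terms indexed by $k/2$ are zero for odd $k$. In both cases,
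$$g_kZ_k\ge\sum_{i<k/2}Z_iZ_{k-i}+\tfrac14Z_{k/2}^2.\tag{13}$$

**The exponential rate.** We use a theorem of de Bruijn and Erdős [7]: if $x_k\ge0$ and $x_{i+j}\le x_i+x_j+\varphi(i+j)$, where $\varphi$ is positive and increasing with $\sum\varphi(k)/k^2<\infty$, then $x_k/k$ has a finite limit.

By (13), this applies to $x_k=-\log Z_k$ with $\varphi(k)=\log(4g_k)$. Call the limit $\lambda$, and set $z_k=e^{\lambda k}Z_k=e^{o(k)}$. The sequence $z_k$ also satisfies (13).

Iterate $z_k^2\le4g_{2k}z_{2k}$ and use $g_{2^rk}\le(1+r)^2g_k$. For $k\ge2$ this gives
$$\log z_k\le\sum_{r\ge1}2^{-r}\log(4g_{2^rk})\le\log g_k+C.$$
Thus $z_k\le C_0g_k$ for some constant $C_0$.

**Proof of (11).** Define $U_1=1$ and $U_t=\sum_{i<t/2}U_iU_{t-i}+\frac14U_{t/2}^2$. For $t\ge5$ we have $U_t\ge U_{t-1}+\frac14U_{t-2}$, so we can fix $t$ with $U_t>C_0$.

Keep only the multiples of $s$ in (13). By induction on $j\le t$, we get $z_{js}\ge U_j\,z_s^j\,g_{ts}^{1-j}$. Taking $j=t$ gives $(z_s/g_{ts})^t\le C_0/U_t<1$. Since $g_{ts}\sim g_s$, it follows that $\limsup_s z_s/g_s<1$.

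As $g_s$ increases to infinity, there are $s_0$ and $\vartheta\in(0,1)$ with $z_s\le\vartheta g_{s_0}$ for all $s\le s_0$. Then every shape satisfies
$$e^{\lambda|\tau|}w(\tau)\le g_{s_0}\vartheta^{|\tau|/s_0}.\tag{14}$$
Indeed, for $|\tau|\le s_0$ the left side is at most $z_{|\tau|}$. For larger shapes, use induction and $w(\tau)\le w(\tau_1)w(\tau_2)/g_{s_0}$.

Since $z_k=e^{o(k)}$, inequality (14) implies (11). Combining (11) with $c_k\le p_k^*$ gives $c_k\le Ce^{-ck}$, so $\lambda>0$.

**Conclusion.** By (14), $e^{\lambda k}W_k\le z_{k/2}\,g_{s_0}\vartheta^{k/(2s_0)}$, so $W_k/Z_k\to0$. Also $h_{k-1}^2=\ell(k)^2+o(1)$. By (12), Proposition 6 applies to the sequence $z_k/b$. Hence $z_k\sim b(\log k)/k$, which is Theorem 1. ∎

## 5. Proof of Theorem 2

Both sides of the claimed formula are monotone in $m$. So it suffices to treat sequences $m=m(n)$ with $m-r_n$ bounded.

Put $a_k=\frac12n^2\mu_k^2c_k$. By Theorem 1, as $k\to\infty$,
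$$a_k\sim\frac{18b}{\pi^4}\,n^2\Big(\frac{\log k}k\Big)^3e^{-\lambda k}.$$
We have $n^2e^{-\lambda r_n}=(\log n/\log\log n)^3$ and $m\sim(2/\lambda)\log n$. Hence $a_{m+j}\le Ce^{-\lambda j}$ for all $j\ge0$, and for fixed $j$,
$$a_{m+j}=(1-e^{-\lambda})\,\kappa\,e^{-\lambda(m+j-r_n)}+o(1).\tag{15}$$
Fix an integer $J\ge1$. We split the repeats of size at least $m$ into three kinds.

**Sizes above $m+J$.** By Lemma 5(c), the probability of such a repeat is at most
$$\sum_{k>m+J}\tfrac12\,\mathbb E[N_n(k)^2]\,c_k\le\sum_{k>m+J}(2a_k+144nc_k)\le Ce^{-\lambda J}+n^{-1+o(1)}.$$

**Nested clades.** Call a clade of size $k\in[m,m+J]$ *top* if its parent has size greater than $m+J$. Let $N'(k)$ count the top clades of size $k$. For $k<j\le m+J$ we have $q_j(k)=O(1/\log m)$. So Lemma 5(a) gives
$$\mathbb E[N_n(k)-N'(k)]=\sum_{j=k+1}^{m+J}2q_j(k)\,\mathbb EN_n(j)=o(n\mu_k).$$
Together with Lemma 5(c), this shows that $N_n(k)/(n\mu_k)$ and $N'(k)/(n\mu_k)$ both tend to $1$ in probability.

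The tree stopped at $k$ determines which clades of size $k$ are top. Given that tree, the probability of a repeat of size $k$ involving a non-top clade is at most $N_n(k)(N_n(k)-N'(k))c_k$. This tends to $0$ in probability, because $a_k=O(1)$. So such repeats have probability $o(1)$.

**Top clades.** Given the tree stopped at $m+J$, all top clades are independent.

We use the Chen–Stein bound [4, Theorem 1]. Let $Y$ be a sum of indicators $Y_\alpha$, each independent of the family of indicators outside a neighbourhood $\mathcal B_\alpha\ni\alpha$. Then
$$|\mathbb P(Y=0)-e^{-\mathbb EY}|\le\sum_\alpha\sum_{\beta\in\mathcal B_\alpha}\mathbb EY_\alpha\,\mathbb EY_\beta+\sum_\alpha\sum_{\beta\in\mathcal B_\alpha\setminus\{\alpha\}}\mathbb E[Y_\alpha Y_\beta].$$
Apply this to the equal pairs among $N$ independent shapes of size $k$, with overlapping pairs as neighbours. The probability that all $N$ shapes are distinct differs from $\exp(-\binom N2c_k)$ by at most
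$$N^3\Big(c_k^2+\sum_{|\tau|=k}p(\tau)^3\Big)\le2N^3c_kp_k^*=2(N^2c_k)^{3/2}\,\frac{p_k^*}{\sqrt{c_k}}.$$
For $N=N'(k)$, this tends to $0$ in probability by (11).

Combining the three cases,
$$\mathbb P(R_n<m)=\exp\Big(-\sum_{j=0}^Ja_{m+j}\Big)+O(e^{-\lambda J})+o(1).$$
Insert (15), let $n\to\infty$, and then let $J\to\infty$. ∎

## 6. Proof of Theorem 3

Let $\mathcal I_k=-\log p(T_k)$.

**Lemma 7.** For every $\varepsilon>0$, $\mathbb E|\mathcal I_k-Hk|=O(k^{1/2+\varepsilon})$.

*Proof.* By (1),
$$\mathcal I_k=Y_k+d(T_k)\log2-\log k,\qquad Y_k=\sum_v\log h_{s_v-1}.$$
Put
$$e_k=\mathbb EY_k-H_0k=\sum_{s\ge2}(\mathbb EN_k(s)-k\mu_s)\log h_{s-1}.$$
Use Lemma 5(a) for $s\le\sqrt k$, and Lemma 5(b) on dyadic blocks for $s>\sqrt k$. This gives $e_k=O(k^{1/2+\varepsilon})$. Then (2) and Lemma 5(b) give $\operatorname{Var}Y_k=O(k^{1+3\varepsilon})$. As $\varepsilon$ is arbitrary, the ordered case follows.

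In the unordered case, let $S_j$ count the symmetric vertices of size $2j$. Given $N_k(2j)$, it is binomial with success probability $\sigma_j=q_{2j}(j)c_j$. By Lemma 5(c),
$$\mathbb E|S_j-k\mu_{2j}\sigma_j|\le\sqrt{k\sigma_j}+12\sigma_j\sqrt k.$$
Since $c_j$ decays exponentially, the sum of these bounds over $j$ is $O(\sqrt k)$. Finally, $\mu_{2j}q_{2j}(j)=3/(\pi^2j^2(2j-1))$, which gives the stated $H$. ∎

Let $L=\log n$ and $k_*=L/H$. Let $K_n(k)$ be the number of distinct shapes of size $k$ in $T_n$. We compare $K_n$ with $D_n=\sum_{k>k_*}N_n(k)$.

Sizes $k\le\min(k_*,L/2)$ contribute at most $\sum_{k\le L/2}4^k=O(n^{0.7})$ to $K_n$.

Next let $L/2<k\le k_*$. At most $n/L^3$ shapes of size $k$ have probability at least $L^3/n$. Hence
$$\mathbb EK_n(k)\le nL^{-3}+\mathbb EN_n(k)\,\mathbb P(\mathcal I_k>L-3\log L).$$

Finally let $k>k_*$. A clade whose shape has probability at most $1/(nL^3)$ is repeated with conditional probability at most $L^{-3}$. Hence
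$$\mathbb E[N_n(k)-K_n(k)]\le\mathbb EN_n(k)\big(L^{-3}+\mathbb P(\mathcal I_k<L+3\log L)\big).$$

In its range of $k$, each of the two events above implies $|\mathcal I_k-Hk|+3\log L\ge H|k-k_*|$. By Lemma 7 and Markov's inequality, its probability is at most $Ck^{1/2+\varepsilon}/(1+|k-k_*|)$. Therefore
$$\mathbb E|K_n-D_n|\le\frac{Cn}{L^2}+C\sum_{k>\min(k_*,L/2)}\frac{k^{1/2+\varepsilon}\,\mathbb EN_n(k)}{1+|k-k_*|}=O(nL^{-3/2+2\varepsilon}).$$
Here we used Lemma 5(a) for $k\le2k_*$ and Lemma 5(b) for larger $k$.

To estimate $D_n$, use Lemma 5(c) for $k\le L^2$ and Lemma 5(b) for $k>L^2$:
$$\mathbb E\Big|D_n-n\sum_{k>k_*}\mu_k\Big|\le12L^2\sqrt n+O\Big(\frac{n\log L}{L^2}\Big).$$
Since $\mu_k=\frac6{\pi^2}(\log k+\gamma)k^{-2}+O(k^{-3}\log k)$,
$$\sum_{k>k_*}\mu_k=\frac6{\pi^2}\,\frac{\log k_*+\gamma+1}{k_*}+O\Big(\frac{\log L}{L^2}\Big).$$
Substituting $k_*=L/H$ proves Theorem 3. ∎

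## 7. Proof of Theorem 4

We have
$$\log\theta_{n,k}=\log n-k\log\log k+O(k/\log k),\qquad \frac{\theta_{n,k+1}}{\theta_{n,k}}=\frac{k-1}{k\,h_{k-1}}.\tag{16}$$
So $\log n=k_n(\log\log k_n+\log(b/2)+o(1))$, which gives the stated expansion of $k_n$.

### Poissonization

Every shape of size less than $k$ is a subtree rooted at a vertex of some shape of size $k$. Thus $M_n>k$ if and only if all shapes of size $k$ occur.

A sample of independent copies of $T_k$, with a Poisson$(t)$ number of members, contains every shape with probability
$$\Pi_k(t)=\prod_{|\tau|=k}(1-e^{-tp(\tau)}).$$
Let $2\le k\le\log n$ and $t_\pm=(1\pm n^{-1/4})n\mu_k$. By Lemma 5(c) and Chebyshev's inequality, $N_n(k)$ lies between independent Poisson variables of means $t_-$ and $t_+$ with probability $1-o(1)$. Hence
$$\Pi_k(t_-)-o(1)\le\mathbb P(M_n>k)\le\Pi_k(t_+)+o(1).\tag{17}$$

### Weights of rare shapes

For $|\tau|=k$, put $Q(\tau)=h_1\cdots h_{k-1}/\prod_vh_{s_v-1}$. By (1),
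$$n\mu_k\,p(\tau)=\theta_{n,k}\,2^{-d(\tau)}Q(\tau).$$
Let $i_v$ be the size of the smaller child of $v$. Induction on the root split gives
$$Q(\tau)=\prod_vB(s_v,i_v),\qquad B(s,i)=\prod_{j=1}^{i-1}\frac{h_{s-i-1+j}}{h_j}.$$
In particular $B(s,1)=1$. Call $v$ a *fork* if $i_v\ge2$.

The ratio $B(s,i+1)/B(s,i)=h_{s-i-1}/h_i$ is at least $1$ when $i+1\le s/2$. For $2\le i\le s/2$, each of the $i-1$ factors of $B(s,i)$ is at least $1+1/(2h_i)$, so $B(s,i)\ge ci$. Hence, for $2\le i\le s/2$,
$$B(s,i)\ge h_{s-2}\ge\tfrac32,\qquad B(s,i)\ge c\,(i+\log s).\tag{18}$$

### The ordered case

There are $2^{k-2}$ shapes with no fork, and they have $Q=1$. At most $k^22^k$ shapes have exactly one fork, and they have $Q\ge3/2$. All other shapes have $Q\ge9/4$.

We claim that as $k\to\infty$, uniformly in $x\ge0$,
$$\prod_{|\tau|=k}(1-e^{-xQ(\tau)})=\exp(-2^{k-2}e^{-x})+o(1).\tag{19}$$
If $x\le0.99k\log2$, both sides are $o(1)$. For larger $x$, the shapes with no fork give the main term. The other factors contribute $1-o(1)$, because
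$$k^22^ke^{-3x/2}+4^ke^{-9x/4}=o(1).$$

The main term in (19) is 1-Lipschitz in $x$ and equals $1-o(1)$ for $x\ge k$. So for $k\le\log n$, multiplying $x$ by $1\pm n^{-1/4}$ changes it by $o(1)$. Thus (17) gives the formula of Theorem 4 for $|k-k_n|\le1$.

At $k=k_n-1$ we have $2^{1-k}\theta_{n,k}>k$, so the formula has value $1-o(1)$. At $k=k_n+1$, (16) gives $2^{1-k}\theta_{n,k}=o(k)$, so it has value $o(1)$. This proves two-point concentration. Monotonicity in $k$ extends the formula to all $k\ge2$.

### The unordered case

Put $\varrho(\tau)=2^{-\operatorname{sym}(\tau)}Q(\tau)$.

**Lemma 8.** We have $\varrho_0:=\inf_\tau\varrho(\tau)>0$. Moreover, there is $x_0$ such that
$$\sup_k\sum_{|\tau|=k}e^{-x_0\varrho(\tau)}<\infty.$$

*Proof.* A shape of size at least $2$ with $f$ forks has $f+1$ vertices of size $2$. Every symmetric vertex is a fork or has size $2$, so $\operatorname{sym}(\tau)\le2f+1$.

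A vertex of size $s$ has $s-2$ smaller internal vertices below it. So, as observed in [6], the $j$-th smallest internal vertex has size at most $j+1$. The first $f+1$ of them have size $2$, so $Q(\tau)\ge h_1\cdots h_{f+1}$. Therefore
$$\varrho(\tau)\ge2^{-2f-1}h_1\cdots h_{f+1}.$$
This is bounded below, since $h_j\to\infty$.

Choose $s_0\ge4$ with $\varrho_0h_{s-2}\ge4$ for $s>s_0$. Starting from the root, follow the larger child, breaking ties by a fixed rule, until reaching a subtree $\tau_0$ of size at most $s_0$. Record the sizes $s_1>s_2>\cdots$ of the forks passed, and the shapes $\sigma_1,\sigma_2,\dots$ that branch off at them. At every other vertex passed, a single leaf branches off. So $k$, $\tau_0$ and the set of pairs $(s_j,\sigma_j)$ determine $\tau$.

Each number $\frac12\varrho_0B(s_j,|\sigma_j|)$ is at least $2$, so their product is at least their sum. By (18), for some $c'>0$,
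$$\varrho(\tau)\ge\varrho_0\prod_{j\ge1}\tfrac12\varrho_0B(s_j,|\sigma_j|)\ge c'\sum_{j\ge1}(|\sigma_j|+\log s_j).$$
Take $x_0=2/c'$. There are finitely many choices of $\tau_0$, so
$$\sum_{|\tau|=k}e^{-x_0\varrho(\tau)}\le C\prod_{s\ge1}\prod_\sigma\big(1+s^{-2}e^{-2|\sigma|}\big).$$
The right side does not depend on $k$, and it is finite because $4<e^2$. ∎

At $k=k_n-1$, the number $x=(1-n^{-1/4})\theta_{n,k}$ tends to infinity. By Lemma 8,
$$1-\Pi_k(t_-)\le\sum_{|\tau|=k}e^{-x\varrho(\tau)}\le Ce^{-(x-x_0)\varrho_0}\to0.$$
At $k=k_n+1$, (16) gives $\theta_{n,k}\to0$. The shape with no fork has $\varrho=\frac12$, so $\Pi_k(t_+)\le\theta_{n,k}\to0$.

By (17), $M_n\in\{k_n,k_n+1\}$ with probability tending to $1$. ∎
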